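\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\W{\mathcal W}
\def\na{\nabla}
\def\nb{\overline{\nabla}}
\def\Om{\Omega}
\def\ep{\epsilon}
\def\vt{\vartheta}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[Entropy, Reilly formula and monotonicity]{Entropy, Reilly formula and monotonicity for embedded mean curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that Ecker's analogue of Perelman's entropy, defined on the domain enclosed by a mean curvature flow, can decrease along a flow of mean convex spheres. This disproves a conjecture of Ecker in every dimension $n\ge2$. Following the eigenvalue estimates of Choi-Wang and Ding-Xin, we then apply the Reilly formula on both sides of the flow, and obtain monotonicity formulas without any curvature assumption. In particular, the Loewner energy of a Jordan curve decreases under curve shortening flow.
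\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed connected embedded hypersurface in $\R^{n+1}$, which bounds a bounded domain $\Om$ and has outward unit normal $\nu$. We write $\na,\Delta$ for the connection and the Laplacian of $M$, and $\nb,\overline\Delta$ for those of $\R^{n+1}$. The second fundamental form is $A(V,W)=\langle\nb_V\nu,W\rangle$, and $H=\mathrm{trace}(A)$ is the mean curvature, so that $H>0$ on a round sphere.

A family $M_t=\partial\Om_t$ is a \emph{mean curvature flow} if its position vector satisfies
\begin{equation}\label{mcf}
\partial_tX=-H\nu .
\end{equation}
We only consider smooth flows, and $[0,T)$ denotes the maximal time interval. For $n=1$, \eqref{mcf} is the curve shortening flow.

Perelman \cite{P} used the monotonicity of his entropy to rule out local collapsing in Ricci flow. Ecker \cite{E} proposed a counterpart for \eqref{mcf}. For $\tau>0$ and $u=(4\pi\tau)^{-\frac{n+1}2}e^{-f}$, he defined
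\begin{equation}\label{W}
\W(\Om,f,\tau)=\int_\Om\left(\tau|\nb f|^2+f-n-1\right)u+2\tau\int_MHu,
\end{equation}
and $\mu(\Om,\tau)=\inf\{\W(\Om,f,\tau);\ \int_\Om u=1\}$. Let $\tau=a-t$, and let $u$ solve $\partial_tu+\overline\Delta u=0$ in $\Om_t$ with $f_\nu=H$ on $M_t$. Then $\int_{\Om_t}u$ is constant, and Ecker proved
\begin{equation}\label{dW}
\begin{aligned}
\frac{d\W}{dt}={}&2\tau\int_{\Om_t}\Big|\nb^2f-\frac{\mathrm{Id}}{2\tau}\Big|^2u\\
&+2\tau\int_{M_t}\Big(\partial_tH-2\langle\na H,\na f\rangle+A(\na f,\na f)-\frac H{2\tau}\Big)u .
\end{aligned}
\end{equation}
The boundary integrand is of the type in Hamilton's Harnack inequality \cite{Ha}. Ecker conjectured that $\W$ is nondecreasing whenever $H>0$ and $a\ge T$. Lott \cite{L}, who extended \eqref{dW} to Ricci flow backgrounds, records the conjecture as open for general compact hypersurfaces. By solving for $u$ backwards from a minimizer, one sees that the conjecture would make $\mu(\Om_t,a-t)$ nondecreasing, and this would give local lower bounds for the volume ratio of $\Om_t$.

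Noncollapsing of mean convex flows is known by other methods, see White \cite{Wh} and Andrews \cite{An}. These results do not decide the conjecture. We show that even its consequence for $\mu$ is false. Let $\gamma_k$ be the standard Gaussian measure of the ball of radius $\sqrt k$ in $\R^{k+1}$. Then $\gamma_k<\frac12$ for all $k\ge1$.

\begin{theorem}\label{main}
For any $n\ge2$ and $\ep>0$, there is a mean curvature flow of embedded $n$-spheres in $\R^{n+1}$ with $H>0$, such that
$$\mu(\Om_0,T)\ge\log\frac12-\ep,\qquad \liminf_{t\to T}\mu(\Om_t,T-t)\le\max_{1\le k\le n}\log\gamma_k<\log\frac12 .$$
In particular, Ecker's conjecture fails for $a=T$. It also fails for all $a>T$ close enough to $T$, if $\ep$ is small.
\end{theorem}

The example is a dumbbell with an almost catenoidal neck. The neck lives much longer than the square of its size, so the entropy does not see it at the initial scale $\sqrt T$.

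Formula \eqref{dW} is a weighted Reilly formula on one side of $M_t$, and its term $A(\na f,\na f)$ has no sign in general. The same term appears in the eigenvalue estimate of Choi-Wang \cite{CW} for minimal hypersurfaces. It appears again in the work of Ding-Xin \cite{DX}, who proved a Reilly formula with Gaussian weight and obtained the lower bound $\frac14$ for the first eigenvalue of the drift Laplacian on compact embedded self-shrinkers. Their idea is to make the unbounded component of $\R^{n+1}\setminus M$ available too, since the bad term has opposite signs on the two sides. Along a flow, this idea gives the following formula.

\begin{theorem}\label{two}
Let $M_t$ be a closed embedded mean curvature flow in $\R^{n+1}$, and let $\varphi$ solve $\partial_t\varphi=\Delta\varphi$ on $M_t$. Let $\Phi$ be the harmonic extension of $\varphi$ to both sides of $M_t$, which tends to zero at infinity if $n\ge2$ and is bounded if $n=1$. Then
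$$\frac d{dt}\int_{\R^{n+1}}|\nb\Phi|^2=-\int_{\R^{n+1}\setminus M_t}|\nb^2\Phi|^2 .$$
\end{theorem}

For curves, the tangent angle is a multivalued solution of the heat equation, and its renormalized Dirichlet energy is a well-known invariant. Let $\Gamma$ be a smooth Jordan curve with interior $\Om_+$ and exterior $\Om_-$. Let $\D_+$ be the unit disk, $\D_-$ its exterior, and $g_\pm:\D_\pm\to\Om_\pm$ conformal maps with $g_-(\infty)=\infty$. The \emph{Loewner energy} is
\begin{equation}\label{I}
I(\Gamma)=\frac1\pi\int_{\D_+}\Big|\frac{g_+''}{g_+'}\Big|^2+\frac1\pi\int_{\D_-}\Big|\frac{g_-''}{g_-'}\Big|^2+4\log\frac{|g_+'(0)|}{|g_-'(\infty)|}.
\end{equation}
Up to a factor, it is the universal Liouville action of Takhtajan-Teo \cite{TT}. Y. Wang \cite{Wa} identified it with the energy defined by the Loewner equation. It does not depend on the choice of $g_\pm$, is M\"obius invariant and nonnegative, and vanishes exactly on circles. We show that it does for all embedded curves what $\mu$ was intended to do.

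\begin{theorem}\label{loewner}
Let $\Gamma_t$ be a curve shortening flow of smooth Jordan curves, and write $1/g_\pm'=\sum_{j\ge0}p^\pm_j\zeta^{\pm j}$. Then
\begin{equation}\label{dI}
\frac d{dt}I(\Gamma_t)=-2\sum_{j\ge3}j(j-1)(j-2)|p_j^+|^2-2\sum_{j\ge1}j(j+1)(j+2)|p_j^-|^2 .
\end{equation}
The right side is negative unless $\Gamma_t$ is a circle.
\end{theorem}

\begin{remark}
The first variation of $I$ is due to Takhtajan-Teo \cite{TT}. We are not aware that its sign along curve shortening flow has been found before. We do not decide Ecker's conjecture for convex plane curves, and we do not derive a noncollapsing estimate from Theorem \ref{two} when $n\ge2$.
\end{remark}

Throughout the paper $d=n+1$, and $B_r$ is the ball of radius $r$ centered at the origin. A point of $\R^d$ is written as $(x,z)\in\R^n\times\R$, with $r=|x|$. Constants $C$ and $c$ are positive and depend only on $n$, unless stated otherwise.

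\section{Entropy of Mean Convex Flows}

In this section $n\ge2$. With $v=\sqrt u$, \eqref{W} reads
\begin{equation}\label{Wv}
\W=\int_\Om\left(4\tau|\nb v|^2-v^2\log v^2\right)+2\tau\int_MHv^2-\frac d2\log(4\pi\tau)-d .
\end{equation}
By approximation, $\mu$ is the infimum of \eqref{Wv} over $v\in H^1(\Om)$ with $\int_\Om v^2=1$. Moreover, $\mu(\lambda\Om,\lambda^2\tau)=\mu(\Om,\tau)$ for $\lambda>0$.

Now we construct the initial hypersurfaces. Fix a smooth function $0\le\xi\le1$ which equals $1$ on $[0,\frac14]$ and vanishes on $[\frac12,\infty)$. For large $R$ and $1\le r\le R$, define $\vt(r)\in(0,\frac\pi2]$ and $w(r)$ by
\begin{equation}\label{profile}
\sin\vt=\Big(1-\frac1R\Big)\xi\Big(\frac rR\Big)r^{1-n}+\frac rR,\qquad w(r)=\int_1^r\tan\vt .
\end{equation}
The function $(1-\frac1R)r^{1-n}+\frac rR$ is convex, equals $1$ at $r=1$, and is less than $1$ at $r=\frac R2$. Hence $\sin\vt<1$ on $(1,R)$. The graph $z=w(|x|)$ has mean curvature
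\begin{equation}\label{H}
H=r^{1-n}\left(r^{n-1}\sin\vt\right)'=\frac{n+O(R^{1-n})}R>0
\end{equation}
as the boundary of the region above it. For $r\ge\frac R2$ it lies on a round sphere of radius $R$, and we complete it by the upper hemisphere of that sphere. Near $r=1$ it is a piece of an unduloid with waist in $\{z=0\}$, so its union with its mirror image is smooth. We obtain an embedded sphere $M^R=\partial\Om^R$.

From \eqref{profile} we have $w(r)\le Cr$ on $[1,R]$, and
\begin{equation}\label{slope}
0\le w'\le C\Big(\frac1r+\frac rR\Big),\qquad |w''|\le C\Big(\frac1{r^2}+\frac1R\Big)\qquad\text{on }\ [2,\tfrac34R].
\end{equation}
In terms of arclength $\sigma$, the profile curve satisfies $r_\sigma=\cos\vt$ and $\vt_\sigma=H-(n-1)r^{-1}\sin\vt$. So $A$ and each of its covariant derivatives are bounded on $M^R$ independently of $R$.

Let $T_R$ be the first singular time of the flow starting from $M^R$. For the upper bound below we use the area of a plane section, in the spirit of Grayson \cite{G2}.

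\begin{lemma}\label{time}
$T_R\to\infty$ as $R\to\infty$, and $T_R\le CR$.
\end{lemma}

\begin{proof}
Let $|A|\le\Lambda$ on every $M^R$. Since the curvature blows up at $T_R$, there is a first time $t_R<T_R$ at which $\max|A|=2\Lambda$. Suppose that $t_R\le t_*$ along a sequence $R\to\infty$. On $[0,t_R]$, the standard estimates \cite{H1} bound each $|\na^kA|$ independently of $R$. By \eqref{H} and $\partial_tH=\Delta H+|A|^2H$,
$$0<H\le Ce^{4\Lambda^2t_*}R^{-1}.$$
Interpolation along geodesics gives $\sup|\na^2H|\to0$. Since
$$\partial_t|A|^2=2\langle A,\na^2H\rangle+2H\,\mathrm{trace}(A^3),$$
we get $|A|\le\Lambda+o(1)$ at time $t_R$, a contradiction. Hence $T_R\to\infty$.

Set $L=3\sqrt R$ and $Z=w(L)\le C\sqrt R$. As long as it is smooth, the flow is a rotational graph $r=\varrho(z,t)$ over an interval of the $z$-axis \cite{AAG}, and
$$\varrho_t=(\arctan\varrho_z)_z-\frac{n-1}\varrho<0 .$$
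Each half of $\Om^R$ contains a ball of radius $\frac R2$ centered on the axis. By comparison with these balls, the interval contains $[-Z,Z]$ for $t<\min\{T_R,\frac{R^2}{8n}\}$. For such $t$, the monotonicity of $\varrho$ gives
\begin{equation}\label{area}
\frac d{dt}\int_{-Z}^Z\varrho\,dz\le\pi-(n-1)\int_{-Z}^Z\frac{dz}{\varrho(z,0)}=\pi-2(n-1)\int_1^L\frac{\tan\vt}r\,dr .
\end{equation}
Define $\vt_0$ by $\sin\vt_0=r^{1-n}$, which corresponds to the catenoid. Then $\vt_0'=-(n-1)r^{-1}\tan\vt_0$, and on $[1,L]$
$$\tan\vt-\tan\vt_0\ge\sin\vt-\sin\vt_0\ge\frac{r-1}R .$$
So the right side of \eqref{area} is at most
$$2\vt_0(L)-\frac LR\le\frac4L-\frac LR\le-R^{-\frac12}.$$
By \eqref{slope}, the initial value of $\int_{-Z}^Z\varrho\,dz$ is $2\int_1^Lrw'\,dr\le C\sqrt R$. As this integral stays positive, $T_R\le CR$ for large $R$.
\end{proof}

Next, we show that between the scale of the neck and the scale of the spheres, the entropy of $\Om^R$ is asymptotically at least that of a half-space.

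\begin{lemma}\label{lower}
If $\tau_R\to\infty$ and $\tau_R/R^2\to0$, then
$$\liminf_{R\to\infty}\mu(\Om^R,\tau_R)\ge-\log2 .$$
\end{lemma}

\begin{proof}
Put $\lambda=\tau_R^{-1/2}$ and $U=\lambda\Om^R$, so that $\lambda\to0$ and $\lambda R\to\infty$. For an open set $G$ and $v\in H^1(G)$ with $m=\int_Gv^2$, define
$$E(v)=\int_G\left(4|\nb v|^2-v^2\log v^2\right)+m\log m-\Big(\frac d2\log4\pi+d\Big)m .$$
By scaling and \eqref{H}, it suffices to prove $\liminf E(v_R)\ge-\log2$ for any $v_R\in H^1(U)$ with $\int_Uv_R^2=1$. We may assume $E(v_R)\le0$, and we write $v=v_R$.

The logarithmic Sobolev inequality of Gross \cite{Gr} says that $E\ge0$ for $G=\R^d$. By even reflection, $E\ge-m\log2$ on a half-space. If $G$ is the region above an $\eta$-Lipschitz graph with $\eta\le1$, a vertical shear maps it onto a half-space, preserves volume, and multiplies $|\nb v|$ by at most $1+\eta$. Therefore,
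\begin{equation}\label{half}
E(v)\ge-m\log2-12\eta\int_G|\nb v|^2\qquad\text{on such }G .
\end{equation}
We reduce the lemma to \eqref{half} in three steps.

\emph{Step 1.} Every point of $\Om^R$ is the vertex of a cone in $\Om^R$ with height $cR$ and fixed aperture. By symmetry, we only check this for $z\ge0$. Let $z_*=w(R)$ be the height of the equator. The part of $\Om^R$ above the height $z_*-\frac R2$ is a round ball cut by a plane, and the claim is clear there.

On $[0,z_*]$, the function $\varrho=\varrho(\cdot,0)$ is increasing, and $\varrho(z)>c_0z$ since $w(r)\le Cr$. Given $(x_0,z_0)\in\Om^R$ with $0\le z_0\le z_*-\frac R2$, tilt the upward direction by a small angle $\alpha$ towards the axis (in any direction if $x_0=0$). Take a unit vector $(e',e_d)$ within angle $\frac\alpha4$ of the tilted direction. Then $2\langle x_0,e'\rangle\le-|x_0||e'|$, so
$$|x_0+se'|\le\max\{|x_0|,s|e'|\}\le\max\{|x_0|,2\alpha se_d\}<\varrho(z_0+se_d)$$
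for $0\le s\le\frac R2$, provided $2\alpha<c_0$. This proves the claim.

Hence $U$ satisfies the cone condition with a fixed cone. The Sobolev theorem \cite[Theorem 4.12]{AF} gives $\|v\|_{2^*}\le C\|v\|_{H^1}$, where $2^*=\frac{2d}{d-2}$. Jensen's inequality gives $\int_Uv^2\log v^2\le d\log\|v\|_{2^*}$. Together with $E(v)\le0$, these imply
\begin{equation}\label{bound}
\|v\|_{H^1}+\|v\|_{2^*}\le C .
\end{equation}

\emph{Step 2.} For small $\delta>0$, let $\chi$ vanish on $B_{\delta^2}$, equal $1$ outside $B_\delta$, and be linear in $\log|X|$ in between. Then $\|\nb\chi\|_{L^d}\to0$ as $\delta\to0$. Put $\bar v=\chi v$. By \eqref{bound} and H\"older's inequality,
$$\|\nb\bar v\|_2\le\|\nb v\|_2+C\|\nb\chi\|_{L^d}.$$
Also $s^2+|s^2\log s^2|\le C(1+|s|^q)$ for a fixed $q\in(2,2^*)$. So the other integrands of $E(v)$ and $E(\bar v)$ have uniformly small integrals over $U\cap B_\delta$. Thus
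\begin{equation}\label{cut}
E(\bar v)\le E(v)+\omega(\delta),\qquad \int_U\bar v^2\le1,
\end{equation}
where $\omega(\delta)\to0$ as $\delta\to0$, independently of $R$. For large $R$, $\bar v$ vanishes near $U\cap\{z=0\}$. So it splits into two functions, defined on the halves $U^\pm=U\cap\{\pm z>0\}$.

\emph{Step 3.} Fix a large $\ell$ and tile $\R^d$ by cubes of side $\ell$. Let $N$ be the unit neighborhood of their faces. By averaging over translations of the tiling, we can arrange $\int_{N\cap U}\bar v^2\le C/\ell$. Choose smooth functions $\chi_i\ge0$, supported in the doubled cubes, such that $\sum\chi_i^2=1$, $\sum|\nb\chi_i|^2\le C$, and each $\chi_i$ takes only the values $0$ and $1$ outside $N$.

Let $v_i^\pm$ be the restriction of $\chi_i\bar v$ to $U^\pm$, with mass $m_i^\pm$, and let $\bar m=\sum m_i^\pm\le1$. Since $\sum m_i^\pm\log m_i^\pm\le\bar m\log\bar m$, we have
\begin{equation}\label{ims}
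\sum E(v_i^\pm)\le E(\bar v)+\int_U\bar v^2\sum_i\left(4|\nb\chi_i|^2-\chi_i^2\log\chi_i^2\right)\le E(\bar v)+\frac C\ell .
\end{equation}
Similarly, $\sum\int|\nb v_i^\pm|^2\le C$.

Now let $R\to\infty$ with $\delta$ and $\ell$ fixed. The boundary of $U^+$ is covered by the waist disk, the graph of $\lambda w(|x|/\lambda)$ over $\lambda\le|x|\le\frac34\lambda R$, and a piece of a sphere of radius $\lambda R\to\infty$. By \eqref{slope}, the graph has bounded slope on $|x|\ge\delta^2/2$, and its Hessian tends to zero uniformly there. On bounded subsets of this region, its height and slope also tend to zero.

We replace the graph by a constant over $|x|\le\delta^2/2$. For large $R$ this changes $U^+$ only inside $B_{\delta^2}$, where $\bar v=0$. Fix $\eta\in(0,1)$. For large $R$, in every doubled cube that it meets, the modified domain agrees with $\R^d$ or with a rotated copy of the region above an $\eta$-Lipschitz graph. The same holds for $U^-$. So \eqref{half} applies to each $v_i^\pm$, extended by zero. Combining it with \eqref{cut} and \eqref{ims} yields
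$$E(v)\ge-\log2-C\eta-\frac C\ell-\omega(\delta)$$
for all large $R$. As $\eta$, $\ell$ and $\delta$ are arbitrary, the lemma follows.
\end{proof}

Let us recall a result of White \cite{Wh}, see also \cite{HK}. At the first singular time of a closed embedded flow with $H>0$, every tangent flow at a singular point is a round shrinking sphere or cylinder of multiplicity one, and the convergence to it is locally smooth.

\begin{lemma}\label{upper}
For any closed embedded mean curvature flow with $H>0$,
$$\liminf_{t\to T}\mu(\Om_t,T-t)\le\max_{1\le k\le n}\log\gamma_k<-\log2 .$$
\end{lemma}

\begin{proof}
Let the origin be a singular point. Along a sequence $t_j\to T$, the domains $(2(T-t_j))^{-1/2}\Om_{t_j}$ converge locally smoothly to a rotated copy of
$$K=\{y\in\R^{k+1};\ |y|<\sqrt k\}\times\R^{n-k},\qquad 1\le k\le n .$$
On $K$, take $\tau=\frac12$ and $f=\frac12|X|^2+\log\gamma_k$, so that $\int_Ku=1$. Since $\overline{\mathrm{div}}(uX)=(d-|X|^2)u$, we get
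$$\W\Big(K,f,\frac12\Big)=\log\gamma_k+\int_{\partial K}\left(H-\langle X,\nu\rangle\right)u=\log\gamma_k,$$
where we used the self-shrinker equation $H=\langle X,\nu\rangle$. Multiplying $\sqrt u$ by a cut-off function with large support and normalizing changes \eqref{Wv} by an arbitrarily small amount. Using the resulting function on the rescaled domains gives the first inequality.

The radial Gaussian density $\rho(s)=s^ke^{-s^2/2}$ satisfies
$$\log\frac{\rho(\sqrt k+s)}{\rho(\sqrt k-s)}=k\log\frac{\sqrt k+s}{\sqrt k-s}-2\sqrt k\,s>0\qquad\text{for }0<s<\sqrt k .$$
Hence $\gamma_k<\frac12$.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem \ref{main}.}}
By Lemmas \ref{time} and \ref{lower}, for large $R$ we have
$$\mu(\Om^R,a)\ge-\log2-\ep\qquad\text{for all }a\in[T_R,2T_R].$$
Consider the flow starting from such an $M^R$. It has $H>0$ by \eqref{H}, so Lemma \ref{upper} gives the second assertion. If $\ep$ is small, there are a time $t_1<T$ and a normalized function $v$ on $\Om_{t_1}$ for which \eqref{Wv}, with $\tau=T-t_1$, is less than $-\log2-\ep$. This remains true with $\tau=a-t_1$ for $a$ close to $T$. Hence $\mu(\Om_{t_1},a-t_1)<\mu(\Om_0,a)$ for all $a\ge T$ close to $T$. \qed

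\section{The Reilly Formula on Both Sides and Monotonicity Theorems}

Let $\Phi$ be harmonic in $\Om$ and smooth up to $M$, with boundary value $\varphi$. Reilly's formula \cite{R} states that
\begin{equation}\label{reilly}
\int_\Om|\nb^2\Phi|^2=-\int_M\left(2\Phi_\nu\Delta\varphi+H\Phi_\nu^2+A(\na\varphi,\na\varphi)\right).
\end{equation}
We will use it on the exterior domain as well.

\medskip
\noindent\textbf{\textit{Proof of Theorem \ref{two}.}}
Differentiating the boundary condition along \eqref{mcf} gives $\partial_t\Phi=\Delta\varphi+H\Phi_\nu$ on $M_t$. Therefore,
$$\begin{aligned}
\frac d{dt}\int_{\Om_t}|\nb\Phi|^2&=\int_{M_t}\left(2\Phi_\nu\partial_t\Phi-H|\nb\Phi|^2\right)\\
&=\int_{M_t}\left(2\Phi_\nu\Delta\varphi+H\Phi_\nu^2-H|\na\varphi|^2\right).
\end{aligned}$$
Combining this with \eqref{reilly}, we get
\begin{equation}\label{oneside}
\frac d{dt}\int_{\Om_t}|\nb\Phi|^2=-\int_{\Om_t}|\nb^2\Phi|^2-\int_{M_t}\left(A(\na\varphi,\na\varphi)+H|\na\varphi|^2\right).
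\end{equation}
At infinity, $|\nb\Phi|=O(|X|^{-n})$ and $\partial_t\Phi=O(|X|^{1-n})$ if $n\ge2$, while $|\nb\Phi|=O(|X|^{-2})$ and $\partial_t\Phi=O(1)$ if $n=1$. The Hessian decays one order faster than the gradient. So the same computation is valid on the exterior domain, with no contribution from infinity. There $\nu$, $A$ and $H$ all change sign, and \eqref{mcf} is unchanged. Adding the exterior formula to \eqref{oneside} cancels the boundary integrals, which completes the proof. \qed

\medskip
Now let $n=1$, and identify $\R^2$ with $\mathbb C$. We orient $\Gamma$ counterclockwise, with arclength $s$, unit tangent $e^{i\beta}$ and curvature $k=\beta_s$. The flow has velocity $ike^{i\beta}$.

We treat the two sides together and omit the subscript $\pm$ on functions. Let $F=g^{-1}$ and $\psi=\log F'$. The function $\psi$ is single valued, and it is bounded at infinity on the exterior side. On $\Gamma$ we write $F=e^{i\theta}$ and $q=\theta_s=|F'|$. Then $e^{i\beta}F'=iqF$, and
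\begin{equation}\label{bm}
\psi_s=b+im,\qquad\text{where}\quad b=\frac{q_s}q,\quad m=q-k .
\end{equation}
For bounded holomorphic functions $h_1,h_2$ on $\Om_\pm$ which are smooth up to $\Gamma$, Green's formula gives
\begin{equation}\label{green}
\pm\re\int_{\Om_\pm}\overline{h_1'}\,h_2'=\int_\Gamma\re h_2\;d(\im h_1)=-\int_\Gamma\im h_2\;d(\re h_1).
\end{equation}
The next lemma is Reilly's formula for $\psi$, combined with a Fourier expansion.

\begin{lemma}\label{fourier}
Write $p=1/g'=\sum_jc_j\zeta^j$, where $j\ge0$ on $\D_+$ and $j\le0$ on $\D_-$. Then on either side
$$\int_\Gamma\left(kb^2+2k_sb-kq^2-k^3\right)ds=-2\pi\sum_jj(j-1)(j-2)|c_j|^2-2\int_\Gamma k^3ds .$$
\end{lemma}

\begin{proof}
On $\Gamma$ we have $\psi'=e^{-i\beta}(b+im)$. Applying \eqref{green} with $h_1=h_2=\psi'$, and using $m_s=qb-k_s$, we obtain
$$\begin{aligned}
\pm2\int_{\Om_\pm}|\psi''|^2&=\int_\Gamma\left(bm_s-mb_s-k(b^2+m^2)\right)ds\\
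&=\int_\Gamma\left(2qb^2-2k_sb-kb^2-km^2\right)ds .
\end{aligned}$$
Since $km^2+kq^2+k^3=2kqm+2k^3$, it follows that
\begin{equation}\label{R2}
\begin{aligned}
\int_\Gamma\left(kb^2+2k_sb-kq^2-k^3\right)ds={}&\mp2\int_{\Om_\pm}|\psi''|^2\\
&+2\int_\Gamma q(b^2-km)\,ds-2\int_\Gamma k^3ds .
\end{aligned}
\end{equation}
Now $p=F'\circ g$, so $p'=\psi'\circ g$ and
$$\pm\int_{\Om_\pm}|\psi''|^2=\pm\int_{\D_\pm}|p''|^2=\pi\sum_jj^2(j-1)|c_j|^2 .$$
On the unit circle, \eqref{bm} gives $|p_\theta|^2=b^2+m^2$ and $\im(\bar p\,p_\theta)=qm$. Hence
$$\int_\Gamma q(b^2-km)\,ds=\int_0^{2\pi}(b^2+m^2-qm)\,d\theta=2\pi\sum_jj(j-1)|c_j|^2 .$$
Substituting these two identities into \eqref{R2} proves the lemma.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem \ref{loewner}.}}
Near a given time, we normalize the conformal maps so that $g_+(0)$ is fixed and $g_+'(0),g_-'(\infty)>0$. By Schauder theory they depend smoothly on $t$ up to the boundary. Let $o$ denote $0$ on the interior side and $\infty$ on the exterior side.

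The function $P=\partial_tF/F$ is holomorphic and bounded on $\Om_\pm$. Differentiating $\log|F|=0$ along the moving curve gives $\re P=kq$ on $\Gamma$. By the mean value property,
\begin{equation}\label{radius}
\frac d{dt}\log|g'(o)|=-\re P(g(o))=-\frac1{2\pi}\int_\Gamma kq^2ds .
\end{equation}
Moreover, $\partial_t\psi=P+Q$, where $Q=FP'/F'$ is bounded and holomorphic. On $\Gamma$ we have $Q=-iP_s/q$, so $\im Q=-(k_s+kb)$.

By a change of variables, $\int_{\D_\pm}|g''/g'|^2=\int_{\Om_\pm}|\psi'|^2$. To differentiate this integral, we use \eqref{green} with $h_1=\psi$, taking its first form for $h_2=P$ and its second form for $h_2=Q$. This gives
\begin{equation}\label{dirichlet}
\begin{aligned}
\pm\frac d{dt}\int_{\Om_\pm}|\psi'|^2&=\int_\Gamma\left(-k(b^2+m^2)+2kqm+2(k_s+kb)b\right)ds\\
&=\int_\Gamma\left(kb^2+2k_sb+kq^2-k^3\right)ds .
\end{aligned}
\end{equation}
Combining \eqref{I}, \eqref{radius} and \eqref{dirichlet}, we have
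$$\pi\frac d{dt}I(\Gamma_t)=\sum_\pm\pm\int_\Gamma\left(kb_\pm^2+2k_sb_\pm-kq_\pm^2-k^3\right)ds .$$
We apply Lemma \ref{fourier} on each side. The term $\int_\Gamma k^3ds$ has no sign, but it is the same on both sides and cancels, just as the boundary integral in \eqref{oneside} did. The remaining terms give \eqref{dI}. If they vanish, then $g_-'$ is constant and $\Gamma_t$ is a circle. \qed

\medskip
Rohde-Wang \cite{RW} showed that a Jordan curve of finite Loewner energy is a $K$-quasicircle, with $K$ depending only on an upper bound for the energy. So Theorem \ref{loewner} yields noncollapsing by the route that Ecker proposed.

\begin{corollary}
Let $\Gamma_t$ be a curve shortening flow of smooth Jordan curves. There is $\kappa>0$, depending only on $I(\Gamma_0)$, such that for all $t<T$, $X\in\Gamma_t$ and $r\le\mathrm{diam}\,\Gamma_t$, each side of $\Gamma_t$ meets the disk $X+B_r$ in a set of area at least $\kappa r^2$.
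\end{corollary}

\begin{proof}
Since $I(\Gamma_t)\le I(\Gamma_0)$, every $\Gamma_t$ is a $K$-quasicircle for one $K$. Each side of a $K$-quasicircle contains a disk of radius $c(K)r$ inside $X+B_r$, and the claim follows.
\end{proof}

\begin{remark}
With a constant depending on the chord-arc ratio of $\Gamma_0$, such a bound also follows from Huisken's distance comparison principle \cite{H2}. The constant above depends only on a M\"obius invariant of $\Gamma_0$.
\end{remark}

\end{document}
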